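# Limit processes for sums of indicator functions in dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durieu and Volný proved that, for a generic set in an ergodic system, the normalized ergodic sums have every law on ℝ as a limit point. We show that the partial sum process of a generic set has every continuous process with stationary increments as a limit point. This holds in every aperiodic system, among sets of any prescribed constant frequency, under a necessary and sufficient condition on the normalization. We then determine exactly which processes and normalizations occur when convergence is required along the full sequence. We also show that every self-similar process with stationary increments can be simulated in every aperiodic system, which answers a question of Kosloff and Volný for uncentred sums.

## 1. Introduction

Throughout, $T$ is an invertible aperiodic measure-preserving transformation of a Lebesgue probability space $(X,\mathcal A,\mu)$, and $\mathcal I$ is its invariant σ-algebra. We identify sets modulo null sets and give $\mathcal A$ the complete metric $\mu(A\triangle B)$. Fix any $p\in(0,1)$ and put
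$$\mathcal A_p=\{A\in\mathcal A: E(1_A\mid\mathcal I)=p\},\qquad L^1_0=\{f\in L^1:E(f\mid \mathcal I)=0\}.$$
The class $\mathcal A_p$ is closed. If $T$ is ergodic, it consists of all sets of measure $p$.

Write $S_nf=\sum_{i<n}f\circ T^i$, and define $S_sf$ for real $s\ge0$ by linear interpolation. Given positive numbers $a_n$, set
$$W_n^f(t)=\frac{S_{nt}f}{a_n},\qquad W_n^A=W_n^{1_A-\mu(A)}.$$
These are random elements of $\mathsf C$, the space of continuous paths on $[0,\infty)$ starting at $0$, with the locally uniform topology. Denote their laws by $\Pi_n^f$ and $\Pi_n^A$.

All processes start at $0$. A process $Y$ has *stationary increments* if $Y(s+\cdot)-Y(s)\overset d=Y$ for all $s\ge0$. Let $\mathcal S$ be the set of laws on $\mathsf C$ with this property. For $H>0$, a process is *$H$-sssi* if it has stationary increments and $Y(\lambda\,\cdot)\overset d=\lambda^HY$ for all $\lambda>0$. It is *linear* if $Y(t)=tY(1)$ a.s. for each $t$. We abbreviate "finite-dimensional distributions" to f.d.d.

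### Known results

**Generic behaviour.** Suppose $a_n\nearrow\infty$ and $a_n/n\to0$. For ergodic $T$, Durieu and Volný [5] proved that the laws of $W_n^A(1)$ are dense among all laws on ℝ, for a dense $G_\delta$ of sets $A$. For aperiodic $T$ they constructed sets of arbitrarily small measure with this property [6]. The analogue in $L^p$ is due to Volný [16]. Ryzhikov [14] has related one-dimensional results for $\mathbb Z^d$-actions.

**Laws along the full sequence.** Burton and Denker [3] found a function satisfying the central limit theorem in every aperiodic system. Thouvenot and Weiss [15] obtained an arbitrary limit law in two ways: with a non-integrable function and $a_n=n$, and with a two-valued function and a normalization constructed in the proof. Aaronson and Weiss [1] treated positive functions.

**Processes along the full sequence.** Lacey [11] obtained, in f.d.d., a class of self-similar processes with a spectral representation. Volný [17] obtained Brownian motion; see also the strong invariance principles in [10]. Kosloff and Volný [9] asked which processes can be simulated in a given system. They obtained the $\alpha$-stable Lévy motions with $\alpha<1$ and the symmetric ones with $1\le\alpha<2$, leaving the skewed functional case open. Chandgotia, Kosloff and Sanadhya [4] removed the ergodicity assumption. These results use real-valued functions rather than indicators.

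### New results

**Theorem 1 (generic sets).** *Suppose that $a_n\to\infty$ and $a_n/n\to0$ along an infinite set $\mathcal N\subset\mathbb N$. Call $A$ universal if the set of limit points of $(\Pi_n^A)_{n\in\mathcal N}$ equals $\mathcal S$.*

*(a) The universal sets in $\mathcal A_p$ form a dense $G_\delta$ of $\mathcal A_p$. If $T$ is ergodic, the universal sets form a dense $G_\delta$ of $\mathcal A$.*

*(b) If $A$ is universal, every stochastically continuous process with stationary increments is the f.d.d. limit of a subsequence of $W_n^A$.*

*(c) The statement is optimal. No set has a limit point outside $\mathcal S$. If $(a_n)$ admits no such $\mathcal N$, then for no set is the standard normal law a limit point of $W_n^A(1)$.*

The main theorem of [5] follows from (a) by taking $Y(t)=t\xi$ and evaluating at $t=1$.

The next theorem says exactly when passing to a subsequence can be avoided. It involves two conditions:
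$$\sum_n \frac{a_n}{n^2}<\infty, \tag{Σ}$$
$$\frac{a_n}{n}\sim\ell_n\ \text{ for some sequence with }\ \ell_n\to0,\quad \sum_n|\ell_{n+1}-\ell_n|<\infty. \tag{BV}$$

**Theorem 2 (classification of limits).** *Let $a_n\to\infty$, and let $Y$ be a stochastically continuous process with $P(Y(1)\ne0)>0$. The following are equivalent.*

*(i) $W_n^f\to Y$ in f.d.d. for some $f\in L^1_0$.*

*(ii) $W_n^A\to Y$ in f.d.d. for a dense set of $A\in\mathcal A_p$.*

*(iii) For some $H\in(0,1]$, the process $Y$ is $H$-sssi and $(a_n)$ is regularly varying of index $H$. In addition, (Σ) holds if $Y$ is not linear, and (BV) holds if $Y$ is linear.*

*If these conditions hold and $Y$ has continuous paths, the convergence in (ii) can be taken in $\mathsf C$.*

Condition (Σ) is automatic when $H<1$. Thus in every aperiodic system, indicators produce every fractional Brownian motion and every centred $\alpha$-stable Lévy motion with $\alpha>1$, with exactly the normalization $n^H$. The symmetric Cauchy process occurs with $a_n=n/(\log n)^\gamma$ if and only if $\gamma>1$.

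Under (Σ) we can also describe all tight asymptotic behaviours. Let $d$ be the metric for weak convergence defined in Section 2. If $Y$ has law $Q$, let $\sigma_\lambda Q$ be the law of $\lambda^{-H}Y(\lambda\,\cdot)$.

**Theorem 3 (prescribed asymptotics).** *Let $(a_n)$ be regularly varying of index $H>0$ and satisfy (Σ). For a tight sequence $(P_n)$ of laws on $\mathsf C$, the following are equivalent.*

*(i) $d(\Pi_n^A,P_n)\to0$ for some $A\in\mathcal A$.*

*(ii) This holds for a dense set of $A\in\mathcal A_p$.*

*(iii) Whenever $n_i\to\infty$, $P_{n_i}\to Q$ and $m_i/n_i\to\lambda\in(0,\infty)$, we have $Q\in\mathcal S$ and $P_{m_i}\to\sigma_\lambda Q$.*

For functions that need not be integrable, the necessary conditions of Lamperti [12], recalled in Section 7, are also sufficient.

**Theorem 4 (simulation).** *Let $H>0$, let $Y$ be $H$-sssi, and let $(a_n)$ be regularly varying of index $H$. There is a measurable $f$ such that $S_{\lfloor nt\rfloor}f/a_n\to Y(t)$ in f.d.d. If $Y$ is càdlàg, the convergence holds in the Skorokhod $J_1$ topology.*

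This includes all strictly stable Lévy motions, in particular the skewed ones with $1<\alpha<2$.

Here are the consequences for the one-dimensional laws studied in [5].

**Corollary 5.** *Let $\nu$ be a law on ℝ.*

*(a) If $a_n/n$ is slowly varying and decreases to $0$, then $W_n^A(1)\to\nu$ along the full sequence for a dense set of $A\in\mathcal A_p$.*

*(b) Let $(a_n)$ be regularly varying of index $H\in(0,1)$. Then $W_n^A(1)\to\nu$ for some $A$ if and only if $\nu$ is the law at time $1$ of an $H$-sssi process.*

*(c) Let $(a_n)$ be regularly varying of index $1$ and satisfy (Σ). The limit sets of the tight sequences $(\operatorname{Law}W_n^A(1))_n$, $A\in\mathcal A_p$, are exactly the nonempty compact connected sets of laws on ℝ.*

Part (a) gives the two-valued theorem of [15] with a prescribed normalization, such as $n/\log n$, which does not depend on $\nu$.

## 2. Conventions

On $\mathsf C$ we use the metric
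$$\rho(w,w')=\sum_{R\ge1}2^{-R}\min\Big(1,\sup_{[0,R]}|w-w'|\Big).$$
Let $d(P,Q)$ be the infimum of $E\rho$ over all couplings of $P$ and $Q$. This metric is convex in each argument and metrizes weak convergence.

We write $\nabla g=g\circ T-g$, $\ a(s)=a_{\lceil s\rceil}$, and $[z]_c=\max(-c,\min(z,c))$. The functions $\nabla g$ with $g$ bounded are dense in $L^1_0$. Since $X$ is non-atomic, any set of positive measure, with its normalized measure, carries a random element with any prescribed law on a Polish space.

A set $B$ with bounded return times that meets almost every orbit cuts the orbits into *blocks*. Each block starts at a point of $B$ and ends just before the next one. We call $B$ the *base*. If all blocks have length at least $m$, then $\mu(B)\le1/m$. We use the following standard result ([2]; see also [4, Theorem 1.1]).

**Alpern's lemma.** *For every $m\ge1$ there is a base all of whose blocks have length $m$ or $m+1$.*

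We also use two standard facts about a regularly varying sequence of index $H$. The convergence $a(\lambda n)/a_n\to\lambda^H$ is locally uniform in $\lambda>0$. If $H>0$, the sequence is asymptotic to a nondecreasing one.

## 3. From integrable functions to sets

**Proposition 6.** *Let $f\in L^1_0$, and let $a_n\to\infty$ and $a_n/n\to0$ along $\mathcal N$. The class $\mathcal A_p$ is nonempty, and it contains a dense family of sets $A$ with both of the following properties.*

*(1) For each $t$, $W_n^A(t)-W_n^f(t)\to0$ in probability along $\mathcal N$.*

*(2) $\rho(W_n^A,W_n^f)\to0$ in probability along every subsequence of $\mathcal N$ on which $\Pi_n^f$ is tight.*

Step 1 below uses the queueing recursion of Loynes [13]. That integrable functions are cohomologous to bounded ones goes back to Kochergin [8]. Step 2 extends a result of Halász [7], which corresponds to constant $\varphi$.

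**Proof.** *Step 1: a bounded function.* Let $\eta=\min(p,1-p)$ and
$$q(x)=\sup_{m\ge0}\sum_{i=1}^m\big(f(T^{-i}x)-\eta\big).$$
By the ergodic theorem, $0\le q<\infty$ a.e. Moreover $q\circ T=\max(0,q+f-\eta)$. Hence
$$f_1:=f-\nabla q=\min(f+q,\eta)$$
lies between $\min(f,\eta)$ and $\eta$. It is therefore integrable. Since $S_nf_1/n\to0$ in probability, $f_1\in L^1_0$.

Clearly $W_n^{f_1}(t)-W_n^f(t)\to0$ in probability along $\mathcal N$. Iterating the recursion for $q$ gives, for each integer $R$,
$$\max_{m\le Rn}\frac{q\circ T^m}{a_n}\le\frac q{a_n}+\sup_{0\le s\le t\le R}\Big(W_n^f(t)-W_n^f(s)-\frac{\eta n}{a_n}(t-s)\Big).$$
As $L\to\infty$, the quantity $\sup_{s\le t\le R}(w(t)-w(s)-L(t-s))$ tends to $0$ uniformly on compact subsets of $\mathsf C$. So $\rho(W_n^{f_1},W_n^f)\to0$ in probability along every tight subsequence.

Apply the same operation to $-f_1$ and call the result $-f_2$. Then
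$$-\eta\le\min(-f_1,\eta)\le -f_2\le\eta .$$
Thus $\varphi=p+f_2$ takes values in $[0,1]$, $E(\varphi\mid\mathcal I)=p$, and $W_n^{\varphi-p}$ approximates $W_n^f$ in both required senses.

*Step 2: rounding.* Choose $m_1<m_2<\cdots$ so that $a_n\ge j^2$ whenever $n\in\mathcal N$ and $n^2>m_j$. Put $\varphi_0=\varphi$.

Given $\varphi_{j-1}$, cut the orbits into blocks of length $m_j$ or $m_j+1$. In a block, let $x_1,\dots,x_r$ be the successive points at which $0<\varphi_{j-1}<1$, and put $s_i=\sum_{l\le i}\varphi_{j-1}(x_l)$. Define
$$\varphi_j(x_1)=s_r-\lfloor s_r\rfloor,\qquad \varphi_j(x_i)=\lfloor s_i\rfloor-\lfloor s_{i-1}\rfloor\in\{0,1\}\quad(2\le i\le r),$$
and leave the other values unchanged.

The sum over each block is preserved, and the sum over any initial part of a block changes by less than $1$. Therefore $|S_m(\varphi_j-\varphi_{j-1})|\le2$ for all $m$. In particular $E(\varphi_j\mid\mathcal I)=p$.

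The set $F_j=\{0<\varphi_j<1\}$ has at most one point in each of these blocks, and values outside $F_j$ never change again. So $\varphi_j\to1_{A_1}$ a.e. for some $A_1\in\mathcal A_p$. An orbit segment of length at most $m_j$ contains at most two points of $F_j$. Hence
$$|S_m(1_{A_1}-\varphi)|\le2j+2\qquad(m\le m_j).$$
If $n\in\mathcal N$ and $m_j<n^2\le m_{j+1}$, it follows that
$$\max_{m\le n^2}\|S_m(1_{A_1}-\varphi)\|_\infty\le (2j+4)\,a_n/j^2 .$$
Thus $A_1$ satisfies (1) and (2).

*Step 3: density.* Let $A_0\in\mathcal A_p$ and $\varepsilon>0$. Write $1_{A_1}-1_{A_0}=\nabla g+e$ with $g$ bounded and $\|e\|_1<\varepsilon$. Take a base $B$ with block lengths $h\in\{m,m+1\}$.

In each block, add to $A_0$ or delete from it the first available points until it has as many points there as $A_1$. Call the resulting set $A$. Then $|S_n(1_A-1_{A_1})|\le2(m+1)$ for all $n$. So $A\in\mathcal A_p$, and $A$ satisfies (1) and (2). Finally,
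$$\mu(A\triangle A_0)=\int_B|S_h(1_{A_1}-1_{A_0})|\,d\mu\le\frac{2\|g\|_\infty}m+\varepsilon ,$$
which is less than $2\varepsilon$ for large $m$. ∎

## 4. Proof of Theorem 1

**(c)** If $ns$ is an integer, then $W_n^f(s+\cdot)-W_n^f(s)\overset d=W_n^f$. The map $(s,w)\mapsto w(s+\cdot)-w(s)$ is continuous. Hence every limit point of $\Pi_n^f$ belongs to $\mathcal S$.

The variable $W_n^A(1)$ is bounded by $n/a_n$ and takes values in a translate of $a_n^{-1}\mathbb Z$. Convergence to the normal law along a subsequence therefore forces $n/a_n\to\infty$ and $a_n\to\infty$ along it.

**(a)** For $Q\in\mathcal S$ and $r\ge1$, let
$$U(Q,r)=\{f\in L^1_0:\ d(\Pi_n^f,Q)<1/r\text{ for some }n\in\mathcal N,\ n\ge r\}.$$
This set is open. To prove that it is dense, it suffices to find $f_n\in L^1_0$, $n\in\mathcal N$, such that
$$\|f_n\|_1\to0,\qquad \limsup_n d(\Pi_n^{f_n},Q)<1/r. \tag{4.1}$$
Indeed, for bounded $g$ we then have $\nabla g+f_n\in U(Q,r)$ for all large $n\in\mathcal N$.

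Fix $0<\gamma<1/(5r)$ and integers $R,L$ with $2^{-R}<\gamma$ and $R/L<\gamma$. By separability there is a Borel map $w\mapsto\tilde w$ of $\mathsf C$ into itself, taking finitely many values, all Lipschitz, such that
$$Q\Big(\sup_{[0,L]}|w-\tilde w|>\gamma\Big)<\gamma .$$
Let $C$ be a common Lipschitz constant for these values.

Take a base $B$ with block lengths $Ln$ or $Ln+1$, and a map $b\mapsto w_b$ on $B$ with law $Q$. On the block starting at $b$, define
$$g_n(T^ib)=a_n\tilde w_b(i/n),$$
and set $f_n=\nabla g_n$. The sum of $|f_n|$ over a block is at most $2CLa_n$. Thus $\|f_n\|_1\le2Ca_n/n\to0$.

The levels $T^iB$ with $0\le i<(L-R)n$ have total measure at least $1-\gamma-o(1)$. On each such level, the process $w_b(i/n+\cdot)-w_b(i/n)$ has law exactly $Q$. With conditional probability at least $1-\gamma$, it differs from $W_n^{f_n}$ on $[0,R]$ by at most $2\gamma+C/n$. Hence $d(\Pi_n^{f_n},Q)\le5\gamma+o(1)$, which proves (4.1).

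Intersect the sets $U(Q,r)$ over all $r$ and all $Q$ in a countable dense subset of $\mathcal S$. Baire's theorem gives an $f\in L^1_0$ for which every $Q\in\mathcal S$ is a limit point of $(\Pi_n^f)_{n\in\mathcal N}$. By Proposition 6(2), universal sets are dense in $\mathcal A_p$.

Universality of $A$ is defined by the same countable family of open conditions, so the universal sets form a $G_\delta$ in $\mathcal A$. If $T$ is ergodic, then $\bigcup_{0<p<1}\mathcal A_p$ is dense in $\mathcal A$. This proves (a).

**(b)** Let $Y$ be the given process and $Y_r$ its polygonal interpolation with mesh $1/r$. Let $U$ be independent of $Y$ and uniform on $[0,1/r)$. The process $Y_r(U+\cdot)-Y_r(U)$ has a law $Q_r\in\mathcal S$, and it converges to $Y$ in probability at each time as $r\to\infty$. Choose increasing $n_r$ with $d(\Pi_{n_r}^A,Q_r)<1/r$. Then $W_{n_r}^A\to Y$ in f.d.d. ∎

## 5. A construction valid at all scales

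We place samples of the target process on the blocks of nested partitions of the orbits. At a given point, the approximation can fail when $n$ is comparable to the length of one of its blocks. The idea is to spread the block lengths over many dyadic scales, so that for each $n$ this happens only on a small set.

**Lemma 7.** *Let $N_0<N_1<\cdots$ be positive integers with $N_{k+1}/N_k\to\infty$. There are $k_0$, numbers $\varepsilon_k\in(0,1]$ tending to $0$, and bases $B_{k_0}\supset B_{k_0+1}\supset\cdots$ whose block lengths $h_k$ satisfy*
$$N_k\le h_k\le\varepsilon_kN_{k+1},\qquad \mu\{x\in B_k:h_k(x)\ge s\}\le\frac{\varepsilon_k}s\quad\text{for all }s>0. \tag{5.1}$$

We call the blocks of $B_k$ the *$k$-blocks*.

**Proof.** Let $K_k=\lfloor\log_4(N_{k+1}/N_k)\rfloor$. Choose $k_0$ so that $K_k\ge4$ for $k\ge k_0$, and put $\varepsilon_k=4/K_k$. Start the induction with $B_{k_0-1}=X$.

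At step $k$, write $K=K_k$ and $N=N_k$. The $(k-1)$-blocks have length at most $N$. Use Alpern's lemma to cut the orbits into segments of length $K2^KN$ or $K2^KN+1$. Divide each segment into $2^{K-j}$ pieces of length $2^jN$ for each $j=1,\dots,K$. Give the spare point, if there is one, to the last piece.

Now move the first point of each piece back to the beginning of the $(k-1)$-block containing it. These points form $B_k\subset B_{k-1}$. Each point moves by less than $N$, so a piece of type $j$ becomes a block of length in $[N,2^{j+1}N]$. Since
$$2^{K+1}N\le2^{1-K}N_{k+1}\le\varepsilon_kN_{k+1},$$
the first assertion follows.

The number of blocks of length at least $s$ arising from one segment is at most
$$\sum_{j:\,2^{j+1}N\ge s}2^{K-j}\le \frac{2^{K+2}N}s.$$
The base of the segments has measure at most $1/(K2^KN)$. This gives the second assertion. ∎

**Proposition 8.** *Let $(a_n)$ be nondecreasing and regularly varying of positive index, and let $(N_k)$ be as in Lemma 7. For $k\ge1$, let $Z_k=(Z_k(i))_{i\ge0}$ be a random sequence with stationary increments and $Z_k(0)=0$. There are a measurable $f$ and numbers $\delta_n\to0$ with the following properties.*

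*Fix an integer $R\ge1$. For each large $n$, define $k$ by $N_k\le n<N_{k+1}$. One can define on $X$:*

- *a random index $J\in\{k,k+1\}$;*
- *a random nondecreasing map $\tau:\{0,\dots,Rn\}\to\mathbb Z_{\ge0}$ with $\tau(0)=0$ and $|\tau(m)-m|\le\delta_nn$;*
- *a random sequence $V$ whose conditional law given $(J,\tau)$ is the law of $Z_J$.*

*Put $e_n(m)=\big(S_mf-V(\tau(m))\big)/a_n$. Then:*

*(1) If the family $\{Z_k(i)/a_h:\ k\ge1,\ N_k\le h\le N_{k+1},\ i\le h\}$ is tight, then $\max_{m\le Rn}\mu(|e_n(m)|>\varepsilon)\to0$ for each $\varepsilon>0$.*

*(2) If the family $\{\max_{i\le h}|Z_k(i)|/a_h:\ k\ge1,\ N_k\le h\le N_{k+1}\}$ is tight, then $\max_{m\le Rn}|e_n(m)|\to0$ in probability.*

*(3) If $\sum_k a(N_{k+1})/N_{k-1}<\infty$, or if $\sum_kE|Z_k(1)|<\infty$, then $f\in L^1_0$.*

**Proof.** *Construction.* Take the bases of Lemma 7 and put
$$\theta_k=\sqrt{\varepsilon_k},\qquad \gamma_k=\sup_{n\ge N_k}\frac{a(\theta_kn)}{a_n},\qquad D_k=\gamma_k^{-1/2}.$$
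If $H$ is the index of $(a_n)$, monotonicity gives $\limsup\gamma_k\le\theta^H$ for every $\theta>0$. Thus $\gamma_k\to0$ and $D_k\to\infty$.

Let $h_k(x)$ be the length of the $k$-block containing $x$. Let $u_k(x)$ be the position of $x$ in this block, counted from $0$. Then $v_k=u_k-u_{k-1}$ is the position in the $k$-block at which the $(k-1)$-block of $x$ begins.

The *shape* of a $k$-block is its length together with its subdivision into $(k-1)$-blocks. The shapes partition $B_k$ into finitely many classes. On $B_k$ choose a random sequence $\zeta^k$ that has the law of $Z_k$ on each class. Extend $\zeta^k$ to $X$ so that it is constant on $k$-blocks. For $k>k_0$ define
$$g_k(x)=\big[\zeta^k_x(v_k(x))\big]_{D_ka(h_k(x))},\qquad f=\sum_{k>k_0}\nabla g_k .$$
The function $g_k$ is constant on $(k-1)$-blocks, so $\nabla g_k$ vanishes outside $T^{-1}B_{k-1}$. These sets decrease to a null set. Hence the series has only finitely many nonzero terms at almost every point.

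By the choice of $D_k$,
$$|g_k(x)|\le\sqrt{\gamma_k}\,a_n\qquad\text{if } n\ge N_k\text{ and }h_k(x)\le\theta_kn. \tag{5.2}$$
Taking $n=N_{k+1}$ gives $\|g_k\|_\infty\le\sqrt{\gamma_k}\,a(N_{k+1})$. Since $a(N_{k+1})/a(N_k)\to\infty$, it follows that
$$\sum_{k_0<j<k}\|g_j\|_\infty=o(a(N_k)). \tag{5.3}$$

*Proof of (3).* First,
$$\|\nabla g_k\|_1\le2\|g_k\|_\infty\,\mu(B_{k-1})\le2\sqrt{\gamma_k}\,a(N_{k+1})/N_{k-1}.$$
Second, $g_k=0$ on $B_k$ and truncation is $1$-Lipschitz. So the sum of $|\nabla g_k|$ over a $k$-block of length $h$ is at most $2\sum_{i<h}|\zeta^k(i+1)-\zeta^k(i)|$. Integrating over the shape classes gives $\|\nabla g_k\|_1\le2E|Z_k(1)|$. Under either hypothesis of (3), the series therefore converges in $L^1_0$.

*Definition of $J$ and $V$.* Let $N_k\le n<N_{k+1}$. Put $J(x)=k$ if $h_k(x)>n$, and $J(x)=k+1$ otherwise. Partition $X$ into *cells* according to $J(x)$, the shape of the $J$-block of $x$, and $u_J(x)$.

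The shape of a $(k+1)$-block and a position in it determine $h_k$. Hence, for either value of $J$, every cell has the form $T^uF$, where $F$ is an entire shape class in $B_J$. On a cell, $v_J$ is therefore constant and $\zeta^J$ has the law of $Z_J$. By stationarity of increments, the sequence
$$V(i)=\zeta^J_x(v_J(x)+i)-\zeta^J_x(v_J(x))$$
also has the law of $Z_J$ on every cell.

*Good cells.* Call $x,Tx,\dots,T^{Rn}x$ the *window* of $x$. Say that $x$ is *good* if its window lies in a single $J$-block and, in case $J=k+1$, every $k$-block meeting the window has length less than $\theta_kn$. This property depends only on the cell of $x$.

Let $E_n$ be the union of three sets: the base $B_{k+1}$, the first points of the $k$-blocks of length at least $\theta_kn$, and the points immediately following those blocks. By (5.1),
$$\mu(E_n)\le\frac{\varepsilon_{k+1}}{N_{k+1}}+\frac{2\theta_k}n .$$

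Suppose none of $Tx,\dots,T^{Rn}x$ lies in $E_n$. Then the window lies in one $(k+1)$-block. If it also lies in one $k$-block, then $J=k$ and $x$ is good. Otherwise, every $k$-block meeting the window has its first point, or the point following it, among $Tx,\dots,T^{Rn}x$. All these blocks then have length less than $\theta_kn\le n$, so $J=k+1$ and $x$ is again good. Consequently
$$\mu(x\text{ is not good})\le R(\varepsilon_{k+1}+2\theta_k)\to0 .$$

*Definition of $\tau$.* On good cells put
$$\tau(m)=v_J(T^mx)-v_J(x)=m+u_{J-1}(x)-u_{J-1}(T^mx).$$
On the other cells put $\tau(m)=m$. The map $\tau$ is nondecreasing and depends only on the cell, so $V$ has the required conditional law.

Set $\delta_n=\max(\theta_k,\varepsilon_{k-1})$. On a good cell, all $(J-1)$-blocks meeting the window have length at most $\delta_nn$. Hence $|\tau(m)-m|\le\delta_nn$.

*Proof of (1) and (2).* Let $x$ be good. For $j>J$, the function $g_j$ is constant on the window. The terms with $j<k$ are controlled by (5.3). If $J=k+1$, the term $j=k$ is controlled by (5.2). Thus, uniformly in good $x$ and $m\le Rn$,
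$$S_mf(x)=g_J(T^mx)-g_J(x)+o(a_n).$$
The difference on the right equals $V(\tau(m))$ unless $|\zeta^J(i)|>D_Ja_h$ for $i=v_J(x)$ or $i=v_J(x)+\tau(m)$, where $h=h_J(x)$.

On each good cell, $h$ and these two indices are constants, with $i<h$ and $N_J\le h\le N_{J+1}$. Also $\zeta^J$ has the law of $Z_J$ there. Since $D_k\to\infty$, the hypothesis of (1) makes the conditional probability of this exception tend to $0$, uniformly in the cell and in $m$. Under the hypothesis of (2), the same holds for the event that an exception occurs for some $i\le h$. ∎

We will let the ratios $N_{k+1}/N_k$ grow slowly.

**Lemma 9.** *Let $(a_n)$ be as in Proposition 8, and let $\Lambda(n)\to\infty$. There are integers $N_0<N_1<\cdots$ such that $N_{k+1}/N_k\to\infty$ and $N_{k+1}\le\Lambda(N_{k-1})N_{k-1}$ for $k\ge1$. If (Σ) holds, we can also arrange that $\sum_k a(N_{k+1})/N_{k-1}<\infty$.*

**Proof.** By decreasing $\Lambda$, we may assume it is nondecreasing. Condition (Σ) is equivalent to $\sum_j a(2^j)/2^j<\infty$. If it holds, decrease $\Lambda$ further, keeping it nondecreasing and unbounded, so that
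$$\sum_j\Lambda(2^j)^2a(2^j)/2^j<\infty .$$

Take for $N_0$ a large power of $2$ with $\Lambda(N_0)\ge4$, and let $N_1=2N_0$. For $k\ge1$, let $N_{k+1}/N_k$ be the largest power of $2$ not exceeding $\Lambda(N_{k-1})^{1/2}$. The first two properties follow.

Under (Σ) the index is at most $1$, so $a_{2n}\le4a_n$ for $n\ge N_0$ if $N_0$ is large enough. Hence $a(N_{k+1})\le\Lambda(N_{k-1})^2a(N_{k-1})$, which gives the last property. ∎

## 6. Existence of the prescribed limits

The statements proved in this section are unchanged if $(a_n)$ is replaced by an asymptotically equivalent sequence. We therefore take $(a_n)$ nondecreasing.

### Proof of Theorem 4

Put $L(n)=a_n/n^H$. Choose $\Lambda(n)\to\infty$ so slowly that $L(m)/L(n)\to1$ uniformly for $n\le m\le\Lambda(n)n$. Take $(N_k)$ from Lemma 9, and apply Proposition 8 to
$$Z_k(i)=L(N_k)Y(i).$$
By self-similarity,
$$\Big(\frac{Z_k(i)}{a_n}\Big)_{i\ge0}\overset d=\Big(\frac{L(N_k)}{L(n)}\,Y(i/n)\Big)_{i\ge0},$$
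and the factor $L(N_k)/L(n)$ tends to $1$ uniformly for $N_{k-1}\le n\le N_{k+1}$. Since $Y(t)\overset d=t^HY(1)$, hypothesis (1) holds. If $Y$ is càdlàg, it is bounded on $[0,1]$, so hypothesis (2) holds as well.

Given $(J,\tau)$, the process $V(\tau(\lfloor nt\rfloor))/a_n$, $0\le t\le R$, has the law of $c_nY(\lambda_n(t))$, where
$$c_n=L(N_J)/L(n),\qquad \lambda_n(t)=\tau(\lfloor nt\rfloor)/n .$$
Here $c_n\to1$ and $\sup_{t\le R}|\lambda_n(t)-t|\to0$, uniformly over the values of $(J,\tau)$. Since $Y(t)-Y(s)\overset d=(t-s)^HY(1)$ for $s<t$, convergence in f.d.d. follows from Proposition 8(1).

For the $J_1$ statement, note that $\lambda_n$ is nondecreasing and right-continuous, with $\lambda_n(0)=0$. If $y$ is càdlàg and continuous at $R$, then $y\circ\lambda_n\to y$ in $D[0,R]$. Indeed, if $y$ is a step function, then for large $n$ the function $y\circ\lambda_n$ takes the same successive values as $y$, and its jump times converge to those of $y$. The general case follows by uniform approximation on $[0,R+1]$ with step functions that do not jump at $R$.

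The process $Y$ is almost surely continuous at $R$. Proposition 8(2) now gives convergence in $D[0,R]$ for every integer $R$, and hence in $D[0,\infty)$. ∎

### Proof of Theorem 2, (iii) ⇒ (ii)

Each of (Σ) and (BV) implies $a_n/n\to0$. By Proposition 6, it suffices to find $f\in L^1_0$ with $W_n^f\to Y$ in f.d.d., and in $\mathsf C$ if $Y$ is continuous.

We may work with the step process $S_{\lfloor nt\rfloor}f/a_n$ instead. At each time it differs from $W_n^f$ by a quantity tending to $0$ in probability. If it converges in $J_1$ to a continuous process, then $W_n^f$ converges in $\mathsf C$.

*Suppose (Σ) holds.* By Lemma 9 and Proposition 8(3), the function constructed for Theorem 4 can be taken in $L^1_0$.

*Suppose $Y(t)=t\xi$ and (BV) holds.* Then $H=1$, and we may take $(\ell_n)$ positive and slowly varying. Choose $\eta_n\downarrow0$ so slowly that
$$\sum_n\frac{|\ell_{n+1}-\ell_n|}{\eta_n}<\infty$$
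and, for all large $n$,
$$|\ell_m/\ell_n-1|<\eta_n<1\qquad\text{whenever } n\le m\le n/\eta_n .$$

Starting from a large $N_0$, let $N_{k+1}$ be the first $m>N_k$ with $|\ell_m/\ell_{N_k}-1|\ge\eta_{N_k}$. It exists because $\ell_m\to0$. Then $N_{k+1}/N_k\to\infty$. Since $\ell_{m+1}/\ell_m\to1$, we also have $\ell_n/\ell_{N_k}\to1$ uniformly for $N_k\le n\le N_{k+1}$. Moreover,
$$\sum_k\ell_{N_k}\le\sum_k\frac{|\ell_{N_{k+1}}-\ell_{N_k}|}{\eta_{N_k}}\le\sum_n\frac{|\ell_{n+1}-\ell_n|}{\eta_n}<\infty .$$

Choose $C_k\to\infty$ with $\sum_k C_k\ell_{N_k}<\infty$, and apply Proposition 8 to
$$Z_k(i)=i\,\ell_{N_k}[\xi]_{C_k}.$$
Hypothesis (2) holds, and $f\in L^1_0$ by (3). Given $(J,\tau)$, the process $V(\tau(\lfloor nt\rfloor))/a_n$ has the law of $(t+o(1))[\xi]_{C_J}$, uniformly on $[0,R]$. Hence $W_n^f\to Y$ in $\mathsf C$. ∎

### Proof of Theorem 3

Clearly (ii) implies (i). The implication (i) ⇒ (iii) follows from Theorem 1(c) and the identity
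$$W_m^A(t)=\frac{a_n}{a_m}\,W_n^A(mt/n).$$

Assume (iii). By tightness, we can choose limit points $Q_n$ of the sequence $(P_n)$ with $d(P_n,Q_n)\to0$. They belong to $\mathcal S$. Let $Y_n$ have law $Q_n$, and let $Q_{n,m}$ be the law of $t\mapsto a_nY_n(mt/n)/a_m$.

For each fixed $\Lambda$,
$$\max_{n\le m\le\Lambda n}d(P_m,Q_{n,m})\to0. \tag{6.1}$$
Indeed, any sequence of such pairs $(n,m)$ with $n\to\infty$ has a subsequence along which $P_n\to Q$ and $m/n\to\lambda$. Along it, both $P_m$ and $Q_{n,m}$ tend to $\sigma_\lambda Q$.

By diagonalization, (6.1) still holds with some $\Lambda=\Lambda(n)\to\infty$. Take $(N_k)$ from Lemma 9, and define for real $s\ge0$
$$Z_k(s)=a(N_{k-1})\,Y_{N_{k-1}}(s/N_{k-1}),\qquad Z_{k,n}(t)=Z_k(nt)/a_n .$$
Then
$$\max_{N_{k-1}\le n\le N_{k+1}}d(\operatorname{Law}Z_{k,n},P_n)\to0 . \tag{6.2}$$
In particular, these processes $Z_{k,n}$ form a tight family in $\mathsf C$. Apply Proposition 8 to the restrictions of the $Z_k$ to the integers. Hypothesis (2) holds, and $f\in L^1_0$ by (3).

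On $[0,R]$, the process $W_n^f$ is uniformly close in probability to the polygon through the points $(m/n,V(\tau(m))/a_n)$. Given $(J,\tau)$, this polygon has the law of the polygon through the points $(m/n,Z_{J,n}(\tau(m)/n))$. For large $n$, the latter differs from $Z_{J,n}$ on $[0,R]$ by at most
$$\sup\{|Z_{J,n}(t)-Z_{J,n}(s)|:\ s,t\le R+1,\ |t-s|\le\delta_n+1/n\}.$$
By tightness, this tends to $0$ in probability.

Now (6.2) and the convexity of $d$ give $\limsup_n d(\Pi_n^f,P_n)\le2^{-R}$. Since $R$ is arbitrary, $d(\Pi_n^f,P_n)\to0$. In particular $(\Pi_n^f)$ is tight, and Proposition 6(2) gives (ii). ∎

## 7. The obstructions: end of the proof of Theorem 2

The implication (ii) ⇒ (i) is immediate. Assume (i). We prove (iii).

**Self-similarity.** This is Lamperti's argument [12], and it does not use integrability. Since $a_n\to\infty$, a bounded number of summands is negligible. Thus $Y$ has stationary increments, and $S_{st}f/a(s)\to Y(t)$ in f.d.d. as $s\to\infty$ through the reals. For $\lambda>0$ write
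$$\frac{S_{\lambda s}f}{a(s)}=\frac{a(\lambda s)}{a(s)}\cdot\frac{S_{\lambda s}f}{a(\lambda s)} .$$
Since $Y(1)$ is not a.s. zero, convergence of types shows that $a(\lambda s)/a(s)$ has a finite limit $c(\lambda)$. This limit is positive because $c(\lambda)c(1/\lambda)=1$. So $(a_n)$ is regularly varying of some index $H$, and $Y(\lambda\,\cdot)\overset d=\lambda^HY$. Stochastic continuity at $0$ forces $H>0$.

Since $f\in L^1_0$, the ergodic theorem gives $a_n/n\to0$, so $H\le1$.

**A summable quantity.** Put
$$M_j=2^{-j}|S_{2^j}f|,\qquad b_j=2^{-j}a(2^j),\qquad \beta_j=EM_j-EM_{j+1}.$$
We have $M_{j+1}\le\frac12(M_j+M_j\circ T^{2^j})$. By convexity, $E(M_j-s)^+$ is nonincreasing in $j$ for every $s\ge0$. In particular,
$$\beta_j\ge0,\qquad \sum_j\beta_j\le\|f\|_1 .$$

**If (Σ) fails, then $Y$ is linear.** Suppose $\sum b_j=\infty$. Then $H=1$ and $\liminf\beta_j/b_j=0$. With $n=2^j$ and $W_n=W_n^f$,
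$$\frac{2\beta_j}{b_j}=E\big(|W_n(1)|+|W_n(2)-W_n(1)|-|W_n(2)|\big).$$
The integrand is a nonnegative continuous function of $(W_n(1),W_n(2))$. Put $\xi_1=Y(1)$ and $\xi_2=Y(2)-Y(1)$. Fatou's lemma for weak convergence gives
$$|\xi_1|+|\xi_2|=|\xi_1+\xi_2|\quad\text{a.s.} \tag{7.1}$$

Since $H=1$, the three variables $|\xi_1|$, $|\xi_2|$ and $(|\xi_1|+|\xi_2|)/2=|Y(2)|/2$ have the same law. Strict convexity of $x\mapsto e^{-x}$ forces $|\xi_1|=|\xi_2|$ a.s. By (7.1), $\xi_1=\xi_2$ a.s.

By self-similarity and stationarity, the increments of $Y$ over any two adjacent intervals of equal length agree a.s. Thus $Y(t)=tY(1)$ a.s. for rational $t$, and for each real $t$ by stochastic continuity.

**If $Y$ is linear, then (BV) holds.** Here $H=1$. Fix $0<\kappa<P(Y(1)\ne0)$, and define concave functions on $[0,\infty)$ by
$$\Phi_j(s)=E\min(M_j,s)-\kappa s,\qquad \Phi(s)=E\min(|Y(1)|,s)-\kappa s .$$
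Since $\min(M,s)=M-(M-s)^+$, we have
$$\Phi_{j+1}(s)\ge\Phi_j(s)-\beta_j . \tag{7.2}$$

The function $\Phi$ is positive for small $s>0$ and negative for large $s$. By concavity it has a unique positive zero $s_*$, at which it changes sign. Since $M_j/b_j\to|Y(1)|$ in law, the uniformly Lipschitz functions $\Phi_j(b_js)/b_j$ converge to $\Phi(s)$ locally uniformly.

Hence, for large $j$, $\Phi_j$ has a zero $s_j\sim s_*b_j$, and $\Phi_j(s_j/2)\ge cs_j/2$ for a constant $c>0$. Concavity then gives
$$\Phi_j(s)\le-c(s-s_j)\qquad(s\ge s_j).$$
If $s_j>s_{j+1}$, this inequality for $j+1$ and (7.2) yield
$$c(s_j-s_{j+1})\le-\Phi_{j+1}(s_j)\le\beta_j .$$
Thus $\sum(s_j-s_{j+1})^+<\infty$. Since $s_j\to0$, also $\sum|s_j-s_{j+1}|<\infty$.

For large $j$, put $\ell_n=s_j/s_*$ when $2^j\le n<2^{j+1}$. Since $a_n/n$ is slowly varying, $\ell_n\sim a_n/n$. This proves (BV) and completes the proof of Theorem 2. ∎

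## 8. Proof of Corollary 5

In (a) and (b), the case $\nu=\delta_0$ follows from Proposition 6 with $f=0$. Assume otherwise.

**(a)** Condition (BV) holds. Apply Theorem 2 to $Y(t)=t\xi$, where $\xi$ has law $\nu$.

**(b)** Sufficiency follows from Theorem 2. Conversely, suppose $W_n^A(1)\to\xi$ in law, where $\xi$ has law $\nu$. Then $W_n^A(t)\to t^H\xi$ in law for each $t$.

Let $\mathcal K$ be the set of consistent families of f.d.d. of processes $Y$ with stationary increments and $Y(t)\overset d=t^H\xi$ for all $t$. It is convex. By the theorems of Prokhorov and Tychonoff, it is compact in the product of the weak topologies. It is nonempty, since it contains any cluster point of the f.d.d. of $W_n^A$.

The maps $\sigma_\lambda$ are commuting continuous affine maps of $\mathcal K$ into itself. By the Markov–Kakutani theorem they have a common fixed point. This is the required $H$-sssi process.

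**(c)** If the laws of $W_n^A(1)$ are tight, the distance between consecutive ones tends to $0$, because $a_n\to\infty$ and $a_{n+1}/a_n\to1$. Their limit set is therefore nonempty, compact and connected.

Conversely, let $K$ be such a set. Any two points of $K$ are joined by a finite chain in $K$ with arbitrarily small steps. By visiting finer and finer finite nets, we obtain a sequence $\nu_j\in K$ whose limit set is $K$ and whose consecutive distances tend to $0$.

Let $P_n$ be the law of $t\mapsto t\xi_n$, where $\xi_n$ has law $\nu_{\lfloor\log_2n\rfloor}$. This sequence is tight. It satisfies condition (iii) of Theorem 3, since for $H=1$ the laws of linear processes are fixed by every $\sigma_\lambda$. Theorem 3 provides the required set. ∎
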